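# Online Proportional Decisions: EJR Is Impossible, and the Optimal Loss Is Logarithmic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandak, Goel and Peters asked whether an online voting rule can satisfy extended justified representation (EJR). We show that none can, and we determine how close one can get. For a group that deserves $\ell$ decisions, the optimal additive loss is $\Theta(\log \ell)$. The upper bound also gives a polynomial-time committee-monotone rule with proportionality degree $\ell-O(\log\ell)$. This raises the leading constant from $1/2$ to the optimal value $1$. Finally, we prove that sequential PAV has linear proportionality degree, uniformly in the committee size.

## 1. Problem and results

There are $n$ voters. Each round presents a nonempty finite set of alternatives, each approved by some set of voters, and a rule chooses one alternative. A voter's *utility* is the number of chosen alternatives she approves. A rule is *online* if its choice depends only on the current and earlier rounds. In particular, it does not know how many rounds there will be.

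A group $S$ *agrees* if, in every round so far, some alternative was approved by all its members. After $T$ rounds, $S$ *deserves* $\ell\in\{1,2,\dots\}$ if it agrees and $|S|\ge \ell n/T$. *EJR* requires every such group to have a member with utility at least $\ell$. *JR* is the case $\ell=1$.

This version of EJR is also called *weak EJR*. Our lower bounds therefore also apply to the stronger version, which protects groups that agree in only some rounds.

### Previous results

Chandak, Goel and Peters [5] showed that EJR is attainable offline by Proportional Approval Voting (PAV), and with a known horizon by the Method of Equal Shares. Online, sequential Phragmén satisfies the weaker axiom PJR. They left online EJR open. Borodin and Lueger [3] list the question as open in 2026 and give asymptotic guarantees when $T\gg n$.

A closely related question concerns approval-based elections of a committee of size $k$. A rule is *committee monotone* if its committees for successive sizes are nested. It has *proportionality degree* at least $f(\ell)$ if every group of at least $\ell n/k$ voters with $\ell$ commonly approved candidates has average utility at least $f(\ell)$.

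PAV has the optimal degree $\ell-1$ [2, 8], but it is not committee monotone. To my knowledge, the best bound for a committee-monotone rule that holds for all $k$ is $(\ell-1)/2$, for sequential Phragmén [8]. For sequential PAV, the general bound in [9] deteriorates with $k$, and linear programming gives about $0.7\ell-1$ for $k\le200$ [8].

### New results

**Theorem 1.** No online rule satisfies EJR. Every online rule either violates JR on an instance with 100 rounds, or violates EJR with $\ell=4$ on an instance with 200 rounds.

**Theorem 2.** For every online rule there are arbitrarily large $\ell$ for which, on some instance, a group deserves $\ell$ but all its members have utility at most $\ell-10^{-6}\ln\ell$.

**Theorem 3.** There is an online rule under which, after every round, every group that deserves $\ell$ has average utility at least $\ell-1000\ln\ell-1002$.

Thus the optimal loss is $\Theta(\log\ell)$, whether we measure a group's best-off member or its average member.

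**Theorem 4.**

(a) A polynomial-time committee-monotone rule has proportionality degree at least $\ell-1000\ln\ell-1002$.

(b) Sequential PAV has proportionality degree at least $\ell/1.99-1$ for every committee size.

The constants are not optimized, and the online rule in Theorem 3 may take exponential time. Section 7 gives a polynomial-time online rule that satisfies JR and loses at most $3\sqrt\ell+3$.

We do not settle whether *exact* EJR is compatible with committee monotonicity [6]. Our lower bounds withdraw alternatives over time, which is impossible in that setting.

### Approach

The rules in Theorems 3 and 4 resemble an algorithm of Bredereck et al. [4, Section 4]. Suppose an elementary change to an election changes at most one member of the winning committee. Then one can find a winner by walking from a trivial election to the given one, always moving to the best-scoring neighboring committee.

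Here the elementary change is one more round or seat. Theorem 1 shows that EJR outcomes cannot be tracked exactly along the sequence of rounds. For Theorems 3 and 4 we run a best-neighbor walk anyway, using a modified PAV score. The walk need not stay optimal, but it preserves the bound on marginal gains that makes PAV proportional [1, 2].

## 2. Adversaries from martingales

The adversary will offer all voter sets with prescribed statistics, so that the rule effectively chooses only a *type* of set.

A *scheme* has finitely many types and lasts at most $T$ rounds. In each round $t$, one *live* type $a_t$ is played. The types played so far determine which types remain live and whether the scheme stops. A type that is no longer live never returns.

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $(0,1]$. Each type $a$ has a constant $p_0^a$ and, for each round $t$ in which it is live, a variable $p_t^a$ determined by $a_1,\dots,a_t$ and $\xi_1,\dots,\xi_t$. For every sequence of played types we require:

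1. Each $p_t^a$ takes rational values in $[0,1]$ and depends on the $\xi_s$ only through finitely many tests $\xi_s\le q$ with $q$ rational.
2. $\mathbb E[p_t^a\mid \xi_1,\dots,\xi_{t-1}]=p_{t-1}^a$.

Define
$$u_t=\sum_{s\le t}\mathbf 1[\xi_s\le p_{s-1}^{a_s}].$$

**Lemma 5.** For every scheme and every online rule, there are a complete play $a_1,\dots,a_t$ and a finite $t$-round instance with the following property. For every type $a$ live in round $t$ and every $x$, some agreeing group of size at least
$$n\bigl(p_0^a-\Pr[p_t^a>0,\ u_t>x]\bigr)$$
has all its utilities at most $x$. The probability is over the $\xi_s$, with the play fixed.

*Proof.* There are finitely many plays. Let $m$ be a common denominator of all values and thresholds occurring in them, and take $n=m^{T+1}$ voters.

After round $s$, each voter will have $s$ labels from $\{1,\dots,m\}$, where label $h$ represents $\xi\in((h-1)/m,h/m]$. The voters with a given label sequence form a *class*. Every class will have size $m^{T+1-s}$, and $u_s$ and $p_s^a$ are constant on it. Say that a set $S$ *has type $a$ at time $s$* if
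$$|S\cap P|=p_s^a(P)\,|P|\qquad\text{for every class }P.$$
Such sets exist because the right side is an integer.

In round $s+1$, offer one alternative for every pair $(a,S)$ in which $a$ is live and $S$ has type $a$ at time $s$. Its approvers are exactly $S$. If the rule chooses $(a,S)$, put $a_{s+1}=a$. Within each class $P$, use each new label equally often, giving the lowest $m\,p_s^a(P)$ labels to $S\cap P$. Every voter's utility is then $u_{s+1}$.

By condition 2, a set that has type $a$ at time $s+1$ also has type $a$ at time $s$. A set of type $a$ at the final time was therefore offered in every round, and it has size $np_0^a$. All its members have $p_t^a>0$. Delete those with $u_t>x$.

Since the rule is online, it makes the same choices when the constructed instance is fixed in advance. ∎

*Remark.* If ballots must be nonempty, give each voter a private alternative in each round. When the rule chooses voter $i$'s private alternative, proceed as if it had chosen an offered set containing $i$. If none exists, use any offered set. In that case all live $p^a$ vanish at $i$ from then on, so $i$ is not in the final group. For everyone else, $u_t$ remains an upper bound on utility.

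The next lemma constructs a type $F$ whose members stay below a given utility $L$. Give every other type $a$ a budget of plays. Let $R_t^a$ be its remaining budget, and keep it live while this is positive. Type $F$ is always live and has a similar counter $R_t^F$. Our schemes stop before that counter reaches zero. For an integer $L$, set
$$p_t^F=\frac{L-u_t-\sum_{a\ne F}R_t^a\,p_t^a}{R_t^F},\tag{1}$$
omitting exhausted types from the sum. In particular, $p_t^F>0$ implies $u_t\le L-1$.

**Lemma 6.** Suppose the other types satisfy conditions 1 and 2.

(a) If $p_{t-1}^F\in[0,1]$, then $F$ satisfies condition 2 at time $t$.

(b) If, at some history, the sum in (1) vanishes and $p^F\in[0,1]$, then both statements remain true afterwards.

*Proof.* (a) If $a\ne F$ is played, the expected increase of $u$ is $p_{t-1}^a$. This cancels the effect of decreasing $R^a$, and the denominator is unchanged. If $F$ is played, the expected numerator and the denominator are both multiplied by $1-1/R_{t-1}^F$.

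(b) A nonnegative martingale that reaches zero stays there, so other types no longer affect $u$ or the sum. When $F$ is played, the integer $L-u\in[0,R^F]$ decreases by one with probability $(L-u)/R^F$. It cannot decrease when it equals $0$, and it must decrease when it equals $R^F$. ∎

## 3. Proof of Theorem 1

Use two types, $G$ and $F$, with $R_0^G=2$, $R_0^F=199$ and $L=4$. Put
$$z_t=\Pr[u_t=0],\qquad p_t^G=\frac{\mathbf 1[u_t=0]}{100\,z_t},$$
and define $p_t^F$ by (1). Then $p_0^G=1/100$ and $p_0^F=3.98/199=1/50$. Stop after round 100 if $G$ has been played fewer than twice. Otherwise stop after round 200, when $R^F=1$.

We check inductively that this is a scheme. Playing $G$ lowers $z$ by $0.01$. Playing $F$ multiplies it by at least $1-4/R^F$. Hence, for $t\le100$,
$$z_t\ge\prod_{R=100}^{199}\Bigl(1-\frac4R\Bigr)-0.02
=\frac{96\cdot97\cdot98\cdot99}{196\cdot197\cdot198\cdot199}-0.02>0.03.$$
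Thus $p_t^G\in[0,1]$.

Both $p_t^F$ and $p_t^G$ are constant on $\{u_t=0\}$. Every history in this event therefore stays in it with probability $z_{t+1}/z_t$, so $p^G$ is a martingale.

During the first 100 rounds, $R^F\ge99$. On $\{u_t=0\}$, the numerator in (1) lies in $[2,4]$. As soon as $u_t=1$ or $G$ is exhausted, Lemma 6(b) applies. So $p^F$ always lies in $[0,1]$, and it is a martingale by Lemma 6(a).

Now apply Lemma 5.

- If the play stops at round 100, type $G$ gives an agreeing group of $n/100$ voters with utility zero. This violates JR.
- If it stops at round 200, type $F$ gives an agreeing group of $n/50$ voters with utilities at most 3. This group deserves 4. ∎

## 4. Proof of Theorem 2

In Section 3, the threat of a violation forced the rule to spend two rounds on small sets. We now force a similar waste at each of $J$ time scales. Throughout, $J$ is sufficiently large.

### The scheme

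For $J<j\le2J$, let $\sigma_j=100^j$. Begin with consecutive *stages* indexed by these $j$, where stage $j$ has $\sigma_j^2$ rounds. Stage $j$ ends at time $T_j\le2\sigma_j^2$. Write $T_*=T_{2J}$, and put
$$X_j=\#\{t\text{ in stage }j:\xi_t\le1/4\}-\sigma_j^2/4.$$
The $X_j$ are independent, with mean zero and variance $3\sigma_j^2/16$.

For $J<a\le2J$, let $\mathcal E_a$ be the event that
$$X_a\le-\frac{\sigma_a}{8}
\qquad\text{and}\qquad
X_j\le\frac{\sigma_a}{8\cdot3^{a-j}}\quad(J<j<a).$$
Summing these conditions shows that, on $\mathcal E_a$,
$$\#\{t\le T_a:\xi_t\le1/4\}\le T_a/4-\sigma_a/16.\tag{2}$$

Put $\eta=9\cdot10^{-4}$. By Chebyshev's inequality, the condition for stage $j<a$ fails with probability at most $12\eta^{a-j}$. So all conditions through stage $j$ hold with probability at least $1-13\eta^{a-j}$. By the central limit theorem, $\Pr[X_a\le-\sigma_a/8]$ tends to a number greater than $0.38$. Thus $\Pr[\mathcal E_a]\ge1/3$.

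Introduce a type $a$ with budget $Y_a=\sigma_a/100$ and
$$p_t^a=g_a\,\frac{\Pr[\mathcal E_a\mid\xi_1,\dots,\xi_t]}{\Pr[\mathcal E_a]},
\qquad g_a=\frac14-\frac1{100\sigma_a}.$$
It satisfies conditions 1 and 2. Independence of the stages also gives
$$p_t^a\le\frac{1/4}{1-13\eta^{a-j}}\le\frac14+4\eta^{a-j}
\qquad(t\le T_j,\ j<a).\tag{3}$$

Let $Y=\sum_aY_a\le T_*$. Define $F$ by (1), with $L=T_*^2$ and $R_0^F=4L-Y$. For $t\le T_*$, the numerator in (1) lies in $[L-2T_*,L]$. Therefore
$$0\le p_t^F\le\frac{L}{4L-2T_*}\le\frac14+\frac1{T_*}.\tag{4}$$

Stop at time $T_j$ if type $j$ has not exhausted its budget by then. If this never happens, only $F$ is live after time $T_*$. In that case stop at time $4L-1$, when $R^F=1$. By (4) and Lemma 6, this is a scheme. Fix the play and instance supplied by Lemma 5.

### Case 1: the play stops at $T_j$

For each round $t\le T_j$, define a constant
$$q_t=\begin{cases}
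1&\text{if }a_t\le j,\\
1/4+4\eta^{a_t-j}&\text{if }a_t>j,\\
1/4+1/T_*&\text{if }a_t=F.
\end{cases}$$
By (3) and (4), $p_{t-1}^{a_t}\le q_t$. The variable $B=\#\{t\le T_j:1/4<\xi_t\le q_t\}$ is a sum of independent indicators, and
$$\mathbb EB\le\sum_{a\le j}Y_a+\sum_{a>j}4Y_a\eta^{a-j}+1
\le\frac{\sigma_j}{99}+0.004\,\sigma_j+1\le\frac{\sigma_j}{64}.$$
The Chernoff bound gives $\Pr[B>\sigma_j/32]\le e^{-\sigma_j/192}$.

If $p_{T_j}^j>0$, then $\mathcal E_j$ holds, so (2) gives $u_{T_j}\le T_j/4-\sigma_j/16+B$. Lemma 5 therefore yields an agreeing group of size at least $n(g_j-e^{-\sigma_j/192})$ whose utilities are all at most
$$T_j/4-\sigma_j/32.$$
This group deserves $\ell=\lfloor T_j(g_j-e^{-\sigma_j/192})\rfloor$, where
$$T_j/4-\sigma_j/50-2\le\ell\le\sigma_j^2.$$
Every member falls short by at least $\sigma_j/100\ge\sqrt\ell/100$.

### Case 2: the play stops at $4L-1$

Since $\sum_aY_ag_a=Y/4-10^{-4}J$, we have
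$$p_0^F=\frac14+\frac{10^{-4}J}{4L-Y}.$$
Lemma 5 yields an agreeing group of size at least $np_0^F$ with utilities at most $L-1$. It deserves
$$\ell=\lfloor(4L-1)p_0^F\rfloor\ge L+10^{-4}J-5/4.$$
Also $\ln\ell\le\ln(4L)\le40J$. So every member falls short by at least $10^{-4}J-1/4\ge10^{-6}\ln\ell$.

In both cases $\ell\to\infty$ as $J\to\infty$. ∎

## 5. The best-neighbor walk

Let $\mathcal F_1\supseteq\mathcal F_2\supseteq\cdots$ be nonempty families of voter sets, and let $0<D_1<D_2<\cdots$. Voters start with no *credits*. A voter with $u$ credits has weight $1/D_{u+1}$.

In step $j$, choose $S_j\in\mathcal F_j$ of maximum total weight $\Delta_j$, and give each of its members one credit. This is the best one-step improvement of the score $\sum_i\sum_{r\le u_i}1/D_r$. The gains $\Delta_j$ are nonincreasing.

**Theorem 7.** Let $H_r=1+\frac12+\dots+\frac1r$.

(a) If $D_r=r+1+CH_r$ with $C=1000$, then $\Delta_k\le n/k$ for all $k$.

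(b) If $D_r=r$, then $\Delta_k\le1.99\,n/k$ for all $k$.

*Proof of Theorems 3 and 4 from Theorem 7.* Suppose $|S|\ge\ell n/k$ and $S$ is contained in a member of $\mathcal F_k$. Let $u_i$ be voter $i$'s credits after step $k$, and let $\bar u$ be their average over $S$. In case (a),
$$\sum_{i\in S}\frac1{D_{u_i+1}}\le\Delta_k\le\frac{|S|}{\ell}.$$
By the arithmetic–harmonic mean inequality, the average of $D_{u_i+1}$ over $S$ is at least $\ell$. Concavity of the logarithm gives
$$\bar u+2+C+C\ln(\bar u+1)\ge\ell.$$
Either $\bar u>\ell-1$ or $\ln(\bar u+1)\le\ln\ell$. In both cases $\bar u\ge\ell-C\ln\ell-C-2$. In case (b), the same argument gives $\bar u+1\ge\ell/1.99$.

For Theorem 3, let $\mathcal F_j$ consist of all groups that agree through round $j$, including the empty group. In round $j$, choose an alternative approved by all of $S_j$. This rule is online, and each voter's utility is at least her number of credits.

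For Theorem 4, let $\mathcal F_j$ consist of the approver sets of the candidates not yet elected, and elect a candidate with approver set $S_j$. This rule is committee monotone and runs in polynomial time. For $D_r=r$ it is sequential PAV. If all of a group's $\ell$ common candidates are elected, every member has utility at least $\ell$. Otherwise the group lies in a member of $\mathcal F_k$, and the bound above applies. ∎

## 6. Proof of Theorem 7

A set chosen late was also available earlier, and then it weighed no more than the set actually chosen. These comparisons also underlie the linear programs in [8]. We sum them over windows and then average over the windows. The method resembles the suffix averaging that Shamir and Zhang [7] use for the last iterate of gradient descent.

### 6.1 A window inequality

We may assume $\Delta_k>0$. Fix $0<\delta<\Delta_k$ and assign step $j\le k$ the *time* $t_j=\delta/\Delta_j\in(0,1)$. These times are nondecreasing. Let $u_i(\tau)$ count voter $i$'s credits from steps $j\le k$ with $t_j\le\tau$.

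For $0<\tau<b$, define
$$K_s(\tau,b)=\Bigl(\frac bs-1\Bigr)\mathbf 1[\tau<s\le b],
\qquad
V_i(\tau,b)=\sum_{r=u_i(\tau)+1}^{u_i(b)}
\Bigl(\frac b{D_r}-\frac{\tau}{D_{u_i(\tau)+1}}\Bigr).$$
We claim that
$$\delta\sum_{j\le k}K_{t_j}(\tau,b)\le\sum_iV_i(\tau,b).\tag{5}$$

Consider a step $j$ with $\tau<t_j\le b$, and let $h\le j$ be the first step with $t_h>\tau$. Since $S_j\in\mathcal F_h$,
$$\tau\sum_{i\in S_j}\frac1{D_{u_i(\tau)+1}}\le\tau\Delta_h<\delta.$$
Also $\delta b/t_j=b\Delta_j$ is $b$ times the weight of $S_j$ when it is chosen. Subtracting and summing over these $j$ proves (5).

### 6.2 Averaging over windows

For part (a), put
$$M_1(\tau)=\frac{\tau}{2\sqrt{1-\tau}},
\qquad
M_2(\tau)=\frac{\tau(2-\sqrt{1-\tau})}{(1-\tau)^2}.$$
Write $d=1-\tau$. Differentiation gives
$$d^{3/2}M_1'=\frac{2-\tau}{4}\in\Bigl[\frac14,\frac12\Bigr],
\qquad
d^3M_2'=2(1+\tau)-\sqrt d\,\Bigl(1+\frac\tau2\Bigr)\in[1,4].\tag{6}$$
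Define the positive linear functional
$$I[f]=\int_0^1\Bigl(M_1'(\tau)f(\tau,1)+M_2'(\tau)\int_\tau^1f(\tau,b)\,\mathrm db\Bigr)\mathrm d\tau.$$
For every $s\in(0,1)$,
$$I[K_s]=\frac{M_1(s)(1-s)+M_2(s)(1-s)^2/2}{s}=1.$$
Applying $I$ to (5) gives $k\delta\le\sum_iI[V_i]$. These integrals converge because $V_i$ is bounded and vanishes for $\tau\ge t_k$.

It suffices to prove $I[V_i]\le1$ for each voter, and then let $\delta\uparrow\Delta_k$. Fix a voter and drop the index $i$. Let
$$\Phi(\tau,b)=\int_\tau^b\Bigl(\frac bs-1\Bigr)\mathrm ds.$$
Then $I[\Phi]=1$ by Tonelli's theorem. So we must show $I[E]\le0$, where $E=V-\Phi$. Let $\Gamma(\tau)$ denote the integrand of the outer integral in $I[E]$.

### 6.3 The error in one window

Write $A=D_{u(\tau)+1}$ and $\varphi(\alpha)=\max(b/\alpha-\tau/A,\,0)$. The first term of $V$, if there is one, equals $(b-\tau)/A$. For $r\ge2$ and $\alpha\ge D_{r-1}\ge r+C$,
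$$\frac1{D_r-D_{r-1}}=1-\frac C{r+C}\le1-\frac C\alpha.$$
Since $\varphi$ is nonincreasing, each later term of $V$ is at most $\int_{D_{r-1}}^{D_r}\varphi(\alpha)(1-C/\alpha)\,\mathrm d\alpha$. Hence
$$V\le\frac{b-\tau}{A}+\int_A^{D_{u(b)+1}}\varphi(\alpha)\Bigl(1-\frac C\alpha\Bigr)\mathrm d\alpha.$$

Substituting $\alpha=As/\tau$ gives $\int_A^\infty\varphi=\Phi$. For $b\le1$ it also gives
$$\int_A^\infty\frac{C\varphi(\alpha)}{\alpha}\,\mathrm d\alpha
=\frac CA\Bigl(b-\tau-\tau\ln\frac b\tau\Bigr)\ge\frac{C(b-\tau)^2}{2A},$$
using $1-\theta+\theta\ln\theta\ge(1-\theta)^2/2$ for $0<\theta\le1$. Therefore
$$E(\tau,b)\le\frac{b-\tau}{A}-\frac{C(b-\tau)^2}{2A}-Z(\tau,b),\tag{7}$$
where
$$Z(\tau,b)=\int_{D_{u(b)+1}}^\infty\varphi(\alpha)\Bigl(1-\frac C\alpha\Bigr)\mathrm d\alpha\ge0.$$

Put $A_*=D_{u(1/2)+1}>C$. We show that the negative contribution from $\tau\le1/2$ outweighs the contribution from $\tau>1/2$.

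### 6.4 Windows with $\tau\le1/2$

Here $A\le A_*$ and $d\ge1/2$. By (7), $E(\tau,1)\le0$ and
$$\int_\tau^1E\,\mathrm db\le-\Bigl(\frac C6-1\Bigr)\frac{d^3}{A}-\int_\tau^1Z\,\mathrm db.$$
By (6),
$$-\Gamma(\tau)\ge\frac{165}{A}+\int_\tau^1Z\,\mathrm db\ \ge\ \frac{165}{A_*}.\tag{8}$$

Suppose $A\ge8\tau A_*$. For $1/4\le s\le b\le1/2$, the point $\alpha=As/\tau$ is at least $2A_*$. It therefore exceeds $D_{u(b)+1}$, and $1-C/\alpha\ge1/2$. For these $b$,
$$Z(\tau,b)\ge\frac12\int_{1/4}^b\Bigl(\frac bs-1\Bigr)\mathrm ds\ge\frac{(b-1/4)^2}{2},$$
so $\int_\tau^1Z\,\mathrm db\ge1/384$.

Set $Q=1+A_*/(165\cdot384)$. Whether or not $A\ge8\tau A_*$, we obtain
$$-\Gamma(\tau)\ge\frac{165}{A_*}\min\Bigl(\frac1{8\tau},\,Q\Bigr).$$
Use this bound on $(0,1/8]$ and (8) on $(1/8,1/2]$. Since $\frac{165}{8}\ln Q\ge5\ln Q\ge5\ln A_*-55.3$,
$$-\int_0^{1/2}\Gamma\ge\frac{165}{A_*}\Bigl(\frac12+\frac{\ln Q}{8}\Bigr)
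\ge\frac{27+5\ln A_*}{A_*}.\tag{9}$$

### 6.5 Windows with $\tau>1/2$

Here $A\ge A_*$. We split according to how many credits the voter receives after time $\tau$.

**No credits.** Then $V=0$, so $\Gamma\le0$.

**Exactly one credit.** Let $s$ be the time of her last credit. Then $E\le V\le(d/A_*)\mathbf 1[b\ge s]$. By (6),
$$\Gamma\le\frac1{A_*}\Bigl(\frac1{2\sqrt d}+\frac{4(1-s)}{d^2}\Bigr).$$
Since $1-s<d<1/2$, these values of $\tau$ contribute at most $5/A_*$.

**At least two credits.** By (6) and (7),
$$\Gamma\le\frac1A\Bigl(\frac1{2\sqrt d}+\frac2d\Bigr)\le\frac5{2dA}.$$
If $\sqrt d\le1/(16A)$, we can say more. Every term of $V(\tau,1)$ after the first is at most $1/(A+1)-\tau/A<0$. Thus
$$E(\tau,1)\le\frac{2d}{A}-\frac1{A(A+1)}\le-\frac1{2A^2},
\qquad\text{so}\qquad
\Gamma\le-\frac1{8d^{3/2}A^2}+\frac2{dA}\le0.$$
Combining the two bounds gives
$$\Gamma\le\frac5{2d}\min\Bigl(\frac1{A_*},\,16\sqrt d\Bigr).$$
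The right side has integral $\bigl(5+\frac52\ln(128A_*^2)\bigr)/A_*$ over $0<d<1/2$.

Together, the three cases give
$$\int_{1/2}^1\Gamma\le\frac{23+5\ln A_*}{A_*}.$$
With (9), this proves $I[E]\le0$, and hence part (a).

### 6.6 Sequential PAV

Let $D_r=r$ and $M(\tau)=\tau/(2-\tau)$. Take $b=2$ in (5) and integrate against $M'(\tau)$ over $(0,1)$. Since $M(s)(2/s-1)=1$, the left side becomes $k\delta$.

Put $N(s)=\int_0^s\tau M'(\tau)\,\mathrm d\tau$ and $\gamma=2-2\ln2$. Since $\tau=2M/(1+M)$ and $M(s)\le1$,
$$N(s)=M(s)^2\int_0^1\frac{2x}{1+M(s)x}\,\mathrm dx\ge\gamma M(s)^2.$$

Consider a voter with credit times $s_1\le\dots\le s_U$, and set $\theta_r=(r+1)/(U+1)$. The identity
$$\frac{U-u}{u+1}=\sum_{r=u+1}^U\frac1{r\theta_r}$$
shows that her contribution to the right side is
$$\sum_{r=1}^U\frac1r\Bigl(2M(s_r)-\frac{N(s_r)}{\theta_r}\Bigr)
\le\sum_{r=1}^U\frac{\theta_r}{\gamma r}
=\frac1\gamma\Bigl(1+\frac{H_U-1}{U+1}\Bigr).$$
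The inequality uses $2M-\gamma M^2/\theta\le\theta/\gamma$. The last fraction is largest at $U=4$, where it equals $13/60$. Thus $k\delta\le73n/(60\gamma)<1.99\,n$. Letting $\delta\uparrow\Delta_k$ proves (b). ∎

## 7. An efficient online rule

**Proposition 8.** A polynomial-time online rule satisfies JR and gives every group that deserves $\ell$ an average utility of at least $\ell-3\sqrt\ell-3$.

*Proof.* We modify sequential Phragmén and use a quadratic potential, as in [8]. Let $w_r=\lceil\sqrt r\rceil$. Voters start with no money and earn it at unit rate. A voter with utility $u$ and balance $y$ *offers* $y/w_{u+1}$.

In each round, let time run until the offers of some alternative's approvers total at least 1. This may already hold when the round begins. Choose that alternative, and have its approvers pay their offers. If nobody approves anything, choose arbitrarily.

Suppose $S$ deserves $\ell$ after $T$ rounds, and let $t$ be the elapsed time. At least $T$ units were spent, so $t\ge T/n$. Whenever time runs, the offers of $S$ total at most 1.

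Consider a voter with payments $x_1,\dots,x_u$ and final balance $y$, so that $t=y+\sum_rx_r$. Payment $r$ lowers her balance from $w_rx_r$ to $(w_r-1)x_r$. The time integral of her offer is therefore
$$P=\sum_{r=1}^u\Bigl(\frac{w_r}{2}-\frac{(w_r-1)^2}{2w_{r+1}}\Bigr)x_r^2+\frac{y^2}{2w_{u+1}}
\ge\sum_{r=1}^u\frac{2w_r-1}{2w_r}x_r^2+\frac{y^2}{2w_{u+1}}.$$
Exactly $2w-1$ indices $r$ have $w_r=w$. By Cauchy–Schwarz,
$$t^2\le P\Bigl(u+\sum_{r=1}^u\frac1{2w_r-1}+2w_{u+1}\Bigr)\le P\,(u+3\sqrt u+3).$$
Since $\sum_{i\in S}P_i\le t$,
$$\sum_{i\in S}\frac1{u_i+3\sqrt{u_i}+3}\le\frac1t\le\frac{|S|}{\ell}.$$
As in Section 5, the average utility satisfies $\bar u+3\sqrt{\bar u}+3\ge\ell$, which gives the stated bound.

For JR, suppose every member of $S$ has utility zero. Each then offers $t$, so $|S|t\le1$. The other voters paid for all rounds, so $T\le(n-|S|)t<n/|S|$. This contradicts $|S|\ge n/T$. ∎
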